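\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title{Typical bi-Perron units and stretch factors in genus two}
\author{Claude}
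\date{Autonomous unpublished manuscript}

\begin{abstract}
Baik, Rafiqi and Wu asked whether a typical bi-Perron unit is a pseudo-Anosov stretch factor. For units of reciprocal degree $2n$ and the closed surface of genus $n$, they showed that the answer is negative when $n\geq 10$. We answer the question for every $n$: it is affirmative exactly when $n\leq 2$. Specifically, all but $O(R^{3-1/1000})$ of the $\frac23R^3+O(R^2)$ such units up to $R$ with $n=2$ are stretch factors of maps of the genus two surface with orientable foliations. This gives an asymptotic formula for the number of distinct lengths of closed orbits of the Teichm\"uller flow on abelian differentials in genus two. The proof applies the circle method to a family of Penner maps built from two copies of $\SL_2(\ZZ)$.
\end{abstract}

\maketitle

\section{Introduction}

Every pseudo-Anosov map of a surface comes with a real number $\lambda>1$, its stretch factor. On the torus these numbers are completely understood: they are the larger roots of the polynomials $x^2-tx+1$ with $t\geq3$ an integer. This paper asks how much of that description survives in higher genus: on which surfaces do the obvious algebraic conditions on $\lambda$ almost always suffice?

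Thurston \cite{Th88} showed that a stretch factor on the closed orientable surface $S_g$ of genus $g\geq2$ is an algebraic integer of degree at most $6g-6$. Fried \cite{Fr85} showed that it is a \emph{bi-Perron unit}, that is, an algebraic unit whose conjugates lie in the annulus $\lambda^{-1}\leq|z|\leq\lambda$, and he raised the problem of a converse. Strenner \cite{St17} later determined which degrees occur in each genus. Pankau \cite{Pa20} and Liechti--Pankau \cite{LP22} realized a power of every Salem number, and more generally of every bi-Perron unit with only real or unimodular conjugates. If the genus is fixed and powers are not allowed, much less is known, apart from results on the smallest stretch factors such as those of Lanneau--Thiffeault \cite{LT11}. Baik, Rafiqi and Wu \cite{BRW19} therefore took up a statistical form of the problem.

\begin{defn}
Let $\cB_n(R)$ be the set of $\lambda\in(1,R]$ that are a root of maximal modulus of a monic palindromic integer polynomial of degree $2n$. Let $\cD_g$ be the set of stretch factors of orientation-preserving pseudo-Anosov maps of $S_g$ (Anosov maps if $g=1$). Let $\cD_g^+\subset\cD_g$ be the subset coming from maps with orientable invariant foliations.
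\end{defn}

Degree $2n$ and genus $n$ belong together: the action on $H_1(S_n,\ZZ)$ shows that $\cD_n^+\cap(1,R]\subset\cB_n(R)$. The question in the title of \cite{BRW19}, whether a typical bi-Perron unit is a stretch factor, thus becomes the question whether
\begin{equation}\label{ratio}
\frac{\#(\cB_n(R)\cap\cD_n)}{\#\cB_n(R)}
\end{equation}
tends to $1$ as $R\to\infty$. For $n=1$ it does. For $n\geq10$, it is shown in \cite{BRW19} that \eqref{ratio} tends to $0$: the denominator has order $R^{n(n+1)/2}$, while by Eskin--Mirzakhani \cite{EM11} the numerator is $O(R^{6n-6})$. This comparison says nothing for $2\leq n\leq9$, and $n\geq 10$ is still the range reported in the recent survey \cite{RZ26}.

Our main result is that genus two behaves like the torus.

\begin{thm}\label{mainthm}
We have $\#\cB_2(R)=\frac23R^3+O(R^2)$ and
\[
\#\big(\cB_2(R)\smallsetminus\cD_2^+\big)\ll R^{3-1/1000}.
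\]
\end{thm}

The logarithms of the elements of $\cD_2^+$ are the lengths of the closed orbits of the Teichm\"uller flow on abelian differentials in genus two. We can therefore count these lengths without multiplicity.

\begin{cor}\label{lengths}
We have $\#(\cD_2^+\cap(1,R])=\frac23R^3+O(R^{3-1/1000})$.
\end{cor}

With multiplicity, the count has order $R^5/\log R$ by Eskin--Mirzakhani--Rafi \cite{EMR19}. The mean multiplicity of a length up to $\log R$ thus has order $R^2/\log R$.

From degree six onwards there is an archimedean obstruction, and no fixed increase in the genus removes it.

\begin{thm}\label{obstruction}
For every $n\geq3$ and $g\geq2$,
\[
\limsup_{R\to\infty}\frac{\#\big(\cB_n(R)\cap(\cD_1\cup\dots\cup\cD_g)\big)}{\#\cB_n(R)}<1.
\]
\end{thm}

The two theorems together settle the question.

\begin{cor}
The ratio \eqref{ratio} tends to $1$ if and only if $n\leq2$.
\end{cor}

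Theorem \ref{obstruction} is the easier of the two. The fact that a conjugate lying near $\lambda$ but off the real axis forces a large nonnegative matrix is classical. Yazdi \cite{Ya21} used this phenomenon to produce bi-Perron units of bounded degree that are not stretch factors in low genus, and we only check that it affects a positive proportion of all units. Two finer questions remain open. We do not decide whether \eqref{ratio} tends to $0$ for $3\leq n\leq9$, or whether the exceptional set in Theorem \ref{mainthm} contains infinitely many numbers of degree four.

We now describe the proof of Theorem \ref{mainthm}. Write a palindromic quartic as $x^2f(x+x^{-1})$, with $f$ quadratic. When $f$ has a root below $-2$, we realize it by an explicit map. The difficulty lies with those $f$ that have two large positive roots, which make up a quarter of the total. For these we take Anosov maps on the two handles of $S_2$ and couple them by a Dehn twist, as in Penner's construction \cite{Pe88}. This realizes $f$ as soon as some value $-f(\tau)$ has a factorization of the right shape whose prime factors satisfy certain quadratic residue conditions. We then prove that almost every $f$ has such a value.

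As in the density one theorems of Bourgain--Kontorovich \cite{BK14} for Apollonian curvatures and of Kontorovich--Zhang \cite{KZ24} for lengths on hyperbolic surfaces, we count representations by an arithmetically explicit subfamily, bound the major arcs from below, and bound the minor arcs in mean square. Three points require care here. First, the quadratic characters that arise have conductor about $R^2$ and depend on $f$. We freeze them by fixing the integer part of the larger root of $f$. Two coefficients then remain free, so that values of $f$ at different points are nearly pairwise independent, a mechanism also used by Skorobogatov--Sofos \cite{SkS23}. Second, the character sums have length only about the square root of the conductor, and we need the bound of Burgess \cite{Bu63}. Third, the singular series does not converge absolutely. To obtain a power saving we bound it from below with a mollifier, a device borrowed from the theory of $L$-functions.

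Section \ref{families} contains the topology. Sections \ref{setup} through \ref{minor} prove Theorem \ref{mainthm}, and Section \ref{higher} proves Theorem \ref{obstruction}. Section \ref{examples} gives examples.

\vspace{0.1in}
\noindent{\bf Notation:} The parameter $R$ is large, and $\epsilon>0$ is arbitrarily small and may change from line to line. In Sections \ref{setup} through \ref{minor}, implied constants depend only on $\epsilon$. They are ineffective, because we use Siegel's theorem. The letters $p$ and $\ell$ denote primes. The main symbols are listed in Section \ref{notations}.

\section{Families of pseudo-Anosov maps}\label{families}

\begin{defn}
A monic quadratic $f\in\ZZ[y]$ is \emph{realized} if some pseudo-Anosov map of $S_2$ with orientable foliations acts on $H_1(S_2,\ZZ)$ with characteristic polynomial $x^2f(x+x^{-1})$.
\end{defn}

A pseudo-Anosov map has orientable foliations if and only if its stretch factor equals its spectral radius on homology; see \cite{BB07,LT11}. So if $f$ is realized, the largest modulus of a root of $x^2f(x+x^{-1})$ belongs to $\cD_2^+$.

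Model $S_2$ as the curve $w^2=(x^2-1)(x^2-4)(x^2-9)$. The five real segments between consecutive branch points lift to a chain of simple closed curves
\[
a_1,\ b_1,\ a_0,\ b_2,\ a_2.
\]
Consecutive curves meet once, the other pairs are disjoint, and the complement of the chain consists of two discs. Orient the curves so that the algebraic intersection number $a_i\cdot b_j$ equals the geometric one $i(a_i,b_j)$. Then $a_1,b_1,a_2,b_2$ is a symplectic basis of homology, and $a_0=a_1+a_2$ in homology. We choose the handedness of Dehn twists so that $T_e$ acts by $h\mapsto h+(e\cdot h)e$.

Call a word in $T_{a_0},T_{a_1},T_{a_2},T_{b_1}^{-1},T_{b_2}^{-1}$ \emph{complete} if all five letters occur in it.

\begin{lem}\label{penner}
A complete word is pseudo-Anosov with orientable foliations.
\end{lem}

\begin{proof}
Let the letter belonging to the curve $e$ act on the free abelian group on the five curves by $h\mapsto h+i(e,h)e$, with $i(e,\cdot)$ extended linearly. Penner's theorem \cite{Pe88} (see also \cite[Section 2]{SS15}) says that a complete word is pseudo-Anosov, and that its stretch factor is its spectral radius in this action. The natural surjection $\ZZ^5\to H_1(S_2,\ZZ)$ is equivariant. Its kernel is spanned by $a_0-a_1-a_2$, which every letter fixes. Hence the stretch factor is also the spectral radius on homology.
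\end{proof}

For $i=1,2$, the twists $T_{a_i}$ and $T_{b_i}^{-1}$ act on the span of $a_i,b_i$ by $\mat{1&1\\0&1}$ and $\mat{1&0\\1&1}$. Every $M\in\SL_2(\ZZ)$ with positive entries is a word in these two matrices in which both occur. Let $\phi_i(M)$ be the corresponding word in $T_{a_i}$ and $T_{b_i}^{-1}$.

Let $\xi$ be the linear form on homology that adds the $b_1$- and $b_2$-coordinates. Then $T_{a_0}^z$ acts by $h\mapsto h+z\xi(h)a_0$, and $\xi(a_0)=0$. For any endomorphism $N$ of homology, the formula for the determinant of a rank one perturbation and the identity $N(x-N)^{-1}=x(x-N)^{-1}-1$ give
\begin{equation}\label{rankone}
\det(x-T_{a_0}^zN)=\det(x-N)\Big(1-zx\,\xi\big((x-N)^{-1}a_0\big)\Big).
\end{equation}
We shall also use that if $M\in\SL_2(\ZZ)$ has trace $\theta$ and lower left entry $c$, then the lower left entries of $(x-M)^{-1}$ and $M(x-M)^{-1}$ are
\begin{equation}\label{resolvent}
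\frac{c}{x^2-\theta x+1}\qquad\text{and}\qquad\frac{cx}{x^2-\theta x+1}.
\end{equation}

Our first family exchanges the two handles.

\begin{prop}\label{swap}
Let $f(y)=y^2-sy+t\in\ZZ[y]$. If $s\geq1$ and $f(-2)<0$, then $f$ is realized.
\end{prop}

\begin{proof}
The two involutions $(x,w)\mapsto(-x,\pm w)$ reverse the chain. They preserve intersection numbers, so each sends the five oriented curves to their mirror images with one common sign. They differ by the hyperelliptic involution, which acts on homology by $-1$. So one of them, say $\iota$, exchanges $a_1$ with $a_2$ and $b_1$ with $b_2$, and fixes $a_0$, respecting orientations.

Put $\theta=2-f(-2)\geq3$, $M=\mat{\theta-1&\theta-2\\1&1}$ and $\phi=T_{a_0}^s\,\iota\,\phi_1(M)$. Then
\[
\phi^2=T_{a_0}^s\,\phi_2(M)\,T_{a_0}^s\,\phi_1(M)
\]
is a complete word, so $\phi$ is pseudo-Anosov with orientable foliations.

On $H_1=\ZZ^2\oplus\ZZ^2$ the map $\iota\phi_1(M)$ acts by $N(h_1,h_2)=(h_2,Mh_1)$. Thus $N^2=M\oplus M$ and $\det(x-N)=x^4-\theta x^2+1$. From $(x-N)^{-1}=(x+N)(x^2-N^2)^{-1}$ and \eqref{resolvent} we get
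\[
\xi\big((x-N)^{-1}a_0\big)=\frac{2x+1+x^2}{x^4-\theta x^2+1}.
\]
By \eqref{rankone}, the characteristic polynomial of $\phi$ is $x^4-\theta x^2+1-sx(x+1)^2$. With $y=x+x^{-1}$ this equals $x^2\big(y^2-2-\theta-s(y+2)\big)=x^2f(y)$.
\end{proof}

Our second family acts on the two handles separately.

\begin{prop}\label{couple}
Let $z,c_1,c_2,\tau_1,\tau_2$ be positive integers such that, for $i=1,2$,
\begin{enumerate}
\item $x^2-\tau_ix+1$ has a root modulo $c_i$, and
\item $\tau_i\geq(z+1)c_i+2$.
\end{enumerate}
Then $(y-\tau_1)(y-\tau_2)-z^2c_1c_2$ is realized.
\end{prop}

\begin{proof}
Choose a root $\alpha_i\in[1,c_i]$ as in (1). Put $\theta_i=\tau_i-zc_i$ and $\delta_i=\theta_i-\alpha_i$. Then $\delta_i\geq2$ and $\alpha_i\delta_i\equiv1\pmod{c_i}$, so
\[
M_i=\begin{pmatrix}\alpha_i&(\alpha_i\delta_i-1)/c_i\\c_i&\delta_i\end{pmatrix}
\]
lies in $\SL_2(\ZZ)$ and has positive entries. The word $T_{a_0}^z\phi_1(M_1)\phi_2(M_2)$ is complete. By \eqref{rankone} and \eqref{resolvent}, its characteristic polynomial is $x^2$ times
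\[
(y-\theta_1)(y-\theta_2)-zc_1(y-\theta_2)-zc_2(y-\theta_1)=(y-\tau_1)(y-\tau_2)-z^2c_1c_2.\qedhere
\]
\end{proof}

\section{Setup of the circle method}\label{setup}

Three small powers of $R$ are fixed from now on:
\begin{equation}\label{parameters}
\boxed{H=\lfloor R^{1/75}\rfloor,\qquad J=16H,\qquad Z=R^{1/225}.}
\end{equation}
Note that $Z^3\asymp H$. The index $j$ will run over the integers in $(H,2H]$, and $p$ over the set $\cP$ of primes in $(J,2J]$.

We first encode condition (1) of Proposition \ref{couple}. For $\tau\in\ZZ$, let $\chi_\tau$ be the completely multiplicative function such that $1+\chi_\tau(\ell)$ is the number of roots of $x^2-\tau x+1$ modulo $\ell$. Then $\chi_\tau(q)$ depends only on $\tau$ modulo $q$. For $\tau\geq3$, the function $\chi_\tau$ is the Kronecker symbol of $\tau^2-4$, a non-principal character modulo $\tau^2-4$. In that case we put
\[
w_\tau(c)=\frac1{L(1,\chi_\tau)}\sum_{d\mid c}\chi_\tau(d).
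\]
This weight is nonnegative. It is positive exactly when every prime with $\chi_\tau(\ell)=-1$ divides $c$ to an even power.

Call $\tau$ \emph{good} if $3\leq\tau\leq2R$ and the conductor of $\chi_\tau$ exceeds $R^{1/2}$. Call a positive integer $\sigma\leq2R$ \emph{regular} if $\sigma-j$ is good for every $j\in(H,2H]$. The conductor of $\chi_\tau$ is the discriminant of the real quadratic field containing the unit $(\tau+\sqrt{\tau^2-4})/2$, and each such field has $O(\log R)$ units in $[1,2R]$. Therefore
\begin{equation}\label{irregular}
\#\{\sigma\leq2R:\sigma\text{ is not regular}\}\ll HR^{1/2}\log R.
\end{equation}

Fix a regular $\sigma$ and an integer $X$ with
\begin{equation}\label{Xrange}
\boxed{\tfrac12R^{199/200}\leq X\leq\sigma.}
\end{equation}
All estimates below are uniform in $\sigma$ and $X$. We consider the polynomials
\[
f_{u,v}(y)=(y-\sigma)^2+u(y-\sigma)+v,\qquad(u,v)\in\fB:=\ZZ^2\cap\big((X,2X]\times[0,2X)\big),
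\]
and we write $\langle\,\cdot\,\rangle$ for the average over $\fB$. Put
\[
n_j=n_j(u,v)=-f_{u,v}(\sigma-j)=ju-j^2-v.
\]
On $\fB$ we have $0<n_j\leq4HX$, and so $n_j/p\leq X/4$ for $p\in\cP$. Define
\[
\nu_{p,j}(u,v)=\frac{p^2}{p-1}\big(1+\chi_{\sigma-u+j}(p)\big)\one\{p\mid n_j\}.
\]
Our representation function is
\begin{equation}\label{defR}
\cR(u,v)=\frac1{H\,\#\cP}\sum_{p,j}\nu_{p,j}(u,v)\,w_{\sigma-j}(n_j/p),
\end{equation}
where terms with $p\nmid n_j$ are zero.

\begin{lem}\label{detect}
If $(u,v)\in\fB$ satisfies $\sigma-u\geq R^{4/5}$ and $\cR(u,v)\neq0$, then $f_{u,v}$ is realized.
\end{lem}

\begin{proof}
Take a nonzero term of \eqref{defR}. Put $\tau_1=\sigma-u+j$, $\tau_2=\sigma-j$ and $c_1=p$, and write $n_j/p=z^2c_2$ with $c_2$ squarefree. The roots of $f_{u,v}$ have sum $\tau_1+\tau_2$, and $f_{u,v}(\tau_2)=-n_j$. Hence
\[
f_{u,v}(y)=(y-\tau_1)(y-\tau_2)-z^2c_1c_2.
\]
We have $\chi_{\tau_1}(p)\neq-1$, and $\chi_{\tau_2}(\ell)\neq-1$ for every $\ell\mid c_2$. This gives condition (1) of Proposition \ref{couple}. Condition (2) holds because
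\[
(z+1)c_1+2\leq2J(R^{1/2}+1)+2\leq R^{4/5}\leq\tau_1,\qquad(z+1)c_2+2\leq X/2+2\leq\sigma-2H\leq\tau_2.\qedhere
\]
\end{proof}

Let $C_q(c)=\sum_{a\bmod q,\,(a,q)=1}e(ac/q)$ be the Ramanujan sum, where $e(x)=e^{2\pi ix}$. We split $w_\tau$ into the contribution of the frequencies $a/q$ with $q\leq Z$ and a remainder:
\[
w_\tau^\sharp(c)=\sum_{q\leq Z}\frac{\chi_\tau(q)C_q(c)}q,\qquad w_\tau^\flat=w_\tau-w_\tau^\sharp.
\]
Accordingly $\cR=\cM+\cE$, where the major arc term $\cM$ and the minor arc term $\cE$ are obtained from \eqref{defR} on replacing $w$ by $w^\sharp$ and by $w^\flat$. Sections \ref{major} and \ref{minor} prove the following two estimates.

\begin{thm}\label{majorthm}
For every $\epsilon>0$, the proportion of points of $\fB$ at which $|\cM|<R^{-\epsilon}$ is $O(R^\epsilon Z^{-1/4})$.
\end{thm}

\begin{thm}\label{minorthm}
We have $\langle\cE^2\rangle\ll R^\epsilon Z^{-1}$.
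\end{thm}

Wherever $\cR=0$ we have $|\cE|=|\cM|$. So these theorems and Chebyshev's inequality give
\begin{equation}\label{zeros}
\#\{(u,v)\in\fB:\cR(u,v)=0\}\ll X^2R^{-1/900+\epsilon}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put $R'=R+R^{-1}$. A number $\lambda>1$ lies in $\cB_2(R)$ exactly when $\lambda+\lambda^{-1}$ is the larger root $y_1$ of some $f=y^2-sy+t\in\ZZ[y]$ whose roots satisfy
\[
2<y_1\leq R',\qquad|y_2|\leq y_1.
\]
Up to $O(1)$ pairs $(s,t)$, these conditions say that $0\leq s\leq2R'$ and $sR'-R'^2\leq t\leq s^2/4$. The number of such $f$ is
\[
\sum_{0\leq s\leq2R'}\big((R'-s/2)^2+O(1)\big)=\tfrac23R^3+O(R^2).
\]
Only $O(R^2)$ of them are reducible, and distinct irreducible $f$ give distinct $\lambda$. This proves the first assertion.

It remains to count the $f$ that are not realized. There are $O(R^2)$ with $s=0$. Those with $s\geq1$ and $y_2<-2$ are realized, by Proposition \ref{swap}. Next, fix $s$. The condition $-2\leq y_2\leq R^{9/10}$ confines $t=y_2(s-y_2)$ to an interval of length $O(R^{19/10})$. The condition $y_1-y_2\leq R^{199/200}$ confines $t$ to an interval of length $O(R^{199/100})$. After discarding $O(R^{3-1/100})$ polynomials, we may therefore assume that
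\[
y_2>R^{9/10},\qquad y_1-y_2>R^{199/200}.
\]
Put $\sigma=\lceil y_1\rceil$, $u=f'(\sigma)=(\sigma-y_1)+(\sigma-y_2)$ and $v=f(\sigma)=(\sigma-y_1)(\sigma-y_2)$. Then $f=f_{u,v}$ and
\[
u>R^{199/200},\qquad0\leq v<u,\qquad\sigma-u>y_2-1\geq R^{4/5}.
\]
By \eqref{irregular}, the $\sigma$ that are not regular account for $O(HR^{5/2}\log R)$ polynomials. If $\sigma$ is regular, let $X$ be the power of two with $X<u\leq2X$. Then \eqref{Xrange} holds and $(u,v)\in\fB$. By Lemma \ref{detect}, $f$ is realized unless $\cR(u,v)=0$. Summing \eqref{zeros} over $X$ and $\sigma$ leaves $O(R^{3-1/900+\epsilon})$ exceptions.
\end{proof}

\section{Preliminary lemmata}\label{lemmata}

Write $\EE$ for the integral over $(u,v)\in\widehat\ZZ^2$ against Haar probability measure. For a periodic function on $\ZZ^2$ this is the mean over a period. If $\Phi$ is periodic modulo $m\leq X$, then covering $\fB$ by squares of side $m$ gives
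\begin{equation}\label{periodic}
\langle\Phi\rangle=\EE\Phi+O\big(m\|\Phi\|_\infty/X\big),\qquad\text{and}\qquad\langle\Phi\rangle\leq3\,\EE\Phi\quad\text{if }\Phi\geq0.
\end{equation}
Functions with coprime periods are independent under $\EE$. Also, if $j\neq j'$ and $p\in\cP$, then $p\nmid j-j'$, and so
\begin{equation}\label{uniform}
(n_j,n_{j'})\text{ is uniformly distributed modulo }p.
\end{equation}

\begin{lem}\label{nulemma}
The function $\nu_{p,j}$ has period $p$ and mean $1$, and $0\leq\nu_{p,j}\leq4p\,\one\{p\mid n_j\}$. Moreover, $\EE(\nu_{p,j}\nu_{p',j'})$ is $O(J)$ if $(p,j)=(p',j')$, and is $O(1)$ otherwise.
\end{lem}

\begin{proof}
Each nonzero residue modulo $p$ is a root of $x^2-\tau x+1$ for exactly one $\tau$. Hence $\sum_{\tau\bmod p}(1+\chi_\tau(p))=p-1$. For each $u$, the condition $p\mid n_j$ determines $v$ modulo $p$. This gives the mean. The pointwise bound is clear, and it gives the last assertion when $(p,j)=(p',j')$. For $p\neq p'$ use independence, and for $p=p'$, $j\neq j'$ use \eqref{uniform}.
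\end{proof}

Siegel's theorem \cite[Chapter 5]{IK04} gives $L(1,\chi_\tau)\gg R^{-\epsilon}$ for good $\tau$. Since $|C_q(c)|\leq(q,c)$, the divisor bound now gives
\begin{equation}\label{pointwise}
w_\tau(c),\ w_\tau^\sharp(c),\ w_\tau^\flat(c)\ll R^\epsilon\qquad(1\leq c\leq R^2).
\end{equation}

The next lemma is the source of cancellation on the minor arcs.

\begin{lem}\label{progression}
Let $\tau$ be good and let $m\leq R^{1/2}$. Let $I\subset[1,R]$ consist of consecutive members of the class $c_0$ modulo $m$. Then
\[
\sum_{c\in I}w_\tau^\flat(c)=\#I\sum_{\substack{q\mid m\\q>Z}}\frac{\chi_\tau(q)C_q(c_0)}q+O\big(mR^{11/12+\epsilon}\big).
\]
\end{lem}

\begin{proof}
Write $\chi=\chi_\tau$. Burgess \cite{Bu63} proved that the sum of a non-principal character to any modulus $k$ over $L$ consecutive integers is $O(L^{1/2}k^{3/16+\epsilon})$. Since $\tau$ is good, $\chi\psi$ is non-principal for every character $\psi$ whose modulus divides $m$. Let $m'\mid m$. Removing the factor $(a,m')$ and expanding in characters, we find for any interval $K$ of length at most $L$, with $L\geq1$, that
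\begin{equation}\label{burgess}
\sum_{\substack{d\in K\\d\equiv a\ (m')}}\chi(d)\ll L^{1/2}m^{3/16}R^{3/8+\epsilon}.
\end{equation}

Let $0\leq x\leq R$ and $Y=R^{11/12}$. Consider the sum of $\chi(d)$ over all pairs of positive integers $(d,k)$ with $dk\leq x$ and $dk\equiv c_0\pmod m$. By \eqref{burgess}, the pairs with $d>Y$ contribute
\[
\ll\sum_{k\leq R/Y}(R/k)^{1/2}m^{3/16}R^{3/8+\epsilon}\ll mR^{11/12+\epsilon}.
\]
For each $d\leq Y$, the number of $k$ is
\[
\frac x{dm}\,(d,m)\,\one\{(d,m)\mid c_0\}+O(1)=\frac x{dm}\sum_{q\mid(d,m)}C_q(c_0)+O(1).
\]
So the pairs with $d\leq Y$ contribute
\[
\frac xm\sum_{q\mid m}\frac{\chi(q)C_q(c_0)}q\sum_{d\leq Y/q}\frac{\chi(d)}d+O(Y).
\]
By Burgess's bound and partial summation, the inner sum is $L(1,\chi)+O((m/Y)^{1/2}R^{3/8+\epsilon})$. Dividing by $L(1,\chi)$, we obtain
\[
\sum_{\substack{c\leq x\\c\equiv c_0\ (m)}}w_\tau(c)=\frac xm\sum_{q\mid m}\frac{\chi(q)C_q(c_0)}q+O\big(mR^{11/12+\epsilon}\big).
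\]
For $(a,q)=1$, the sum of $e(ac/q)$ over the same $c$ is $(x/m)e(ac_0/q)+O(1)$ if $q\mid m$, and is $O(q)$ otherwise. Hence the corresponding sum of $w_\tau^\sharp$ has the same main term restricted to $q\leq Z$, with error $O(Z^2)$. Subtract, and take the difference of two values of $x$.
\end{proof}

\section{Major arc analysis}\label{major}

The proof of Theorem \ref{majorthm} has three steps. We approximate $\cM$ by a truncated singular series, show that its local factors are bounded away from zero, and invert these factors to build a mollifier. Put
\[
A_q(u,v)=\frac1{q^2}\sum_{j\bmod q}\chi_{\sigma-j}(q)C_q(n_j),\qquad\fS=\sum_{q\leq Z}A_q.
\]
Here and in Lemma \ref{local}, $n_j=ju-j^2-v$ is defined for all $j$. The function $A_q$ has period $q$. It is multiplicative in $q$ by the Chinese remainder theorem.

\begin{lem}\label{approx}
We have $\langle(\cM-\fS)^2\rangle\ll R^\epsilon Z^{-2}$.
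\end{lem}

\begin{proof}
If $p\in\cP$ divides $n_j$ and $q\leq Z$, then $p\nmid q$, so $C_q(n_j/p)=C_q(n_j)$. With $g_j=w_{\sigma-j}^\sharp(n_j)$, it follows that
\begin{equation}\label{Msplit}
\cM=\frac1H\sum_jg_j+\frac1{H\,\#\cP}\sum_{p,j}(\nu_{p,j}-1)g_j.
\end{equation}
The $q$-th term of $g_j$ is bounded by $1$ and has period $q$ in each of $j,u,v$. Its average over $j\in(H,2H]$ is thus $A_q+O(q/H)$. So the first part of \eqref{Msplit} is $\fS+O(Z^2/H)=\fS+O(1/Z)$.

The mean square of the second part is the average, over $(p,j)$ and $(p',j')$, of
\[
\big\langle(\nu_{p,j}-1)(\nu_{p',j'}-1)g_jg_{j'}\big\rangle.
\]
Suppose that $p\neq p'$, and expand $g_j$ and $g_{j'}$. We get at most $Z^2$ functions, each of size $O(J^2)$ and of period at most $4J^2Z^2$. Each has mean zero, since $\nu_{p,j}-1$ has mean zero and is independent of the other factors. By \eqref{periodic}, the total is $O(J^4Z^4/X)=O(1/H)$.

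For $p=p'$ we use \eqref{pointwise}, \eqref{periodic} and Lemma \ref{nulemma}. These terms contribute $O(R^\epsilon(1+J/H)/\#\cP)=O(R^\epsilon/H)$ to the average.
\end{proof}

\begin{lem}\label{local}
For $k\geq1$ we have $\|A_{\ell^k}\|_\infty\leq4\ell^{-\lceil k/2\rceil}$. The function $G_\ell=\sum_{k\geq0}A_{\ell^k}$ on $\ZZ_\ell^2$ satisfies $\EE G_\ell=1$, $G_\ell=1+O(1/\ell)$ and $G_\ell\geq1/3$.
\end{lem}

\begin{proof}
For $k\geq1$,
\begin{equation}\label{ramanujan}
\ell^{-k}C_{\ell^k}(n)=\one\{\ell^k\mid n\}-\ell^{-1}\one\{\ell^{k-1}\mid n\}.
\end{equation}
As a function of $j\in\ZZ_\ell$, the quantity $-n_j$ is a monic quadratic. If $\ell^k\mid n_j$, then $j$ is within $\ell^{-k/2}$ of one of its two roots in $\overline{\QQ}_\ell$. Such $j$ lie in at most two classes modulo $\ell^{\lceil k/2\rceil}$. Together with \eqref{ramanujan}, this gives the first bound, and hence $G_\ell=1+O(1/\ell)$. Averaging over $v$ shows that $\EE A_{\ell^k}=0$ for $k\geq1$, so $\EE G_\ell=1$.

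Summing \eqref{ramanujan} over $k$ gives
\[
G_\ell=\int_{\ZZ_\ell}\Big(1-\frac{\chi_{\sigma-j}(\ell)}\ell\Big)\sum_{\substack{k\geq0\\\ell^k\mid n_j}}\chi_{\sigma-j}(\ell^k)\,dj.
\]
The integrand is nonnegative. It equals $1$ when $j\equiv\sigma-2\pmod\ell$, because then $\chi_{\sigma-j}(\ell)=0$. It is at least $1-1/\ell$ when $\ell\nmid n_j$. Therefore
\[
G_\ell\geq\max\big\{1/\ell,\ (1-1/\ell)(1-2/\ell)\big\}\geq1/3.\qedhere
\]
\end{proof}

In particular, there are no congruence obstructions.

\begin{lem}\label{mollifier}
There is a real function $W$ with $\|W\|_\infty\ll Z^\epsilon$ and $\langle(1-\fS W)^2\rangle\ll Z^{-1/4+\epsilon}$.
\end{lem}

\begin{proof}
Put $\mu_\ell=\EE(1/G_\ell)$. The identity $1/G_\ell=2-G_\ell+(G_\ell-1)^2/G_\ell$ and Lemma \ref{local} give $1\leq\mu_\ell\leq1+O(\ell^{-2})$. So $\mu=\prod_\ell\mu_\ell$ converges and $\mu\ll1$. Let $\EE_k$ denote conditional expectation given $(u,v)$ modulo $\ell^k$. Define
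\[
B_{\ell^k}=\mu_\ell^{-1}(\EE_k-\EE_{k-1})(1/G_\ell)\qquad(k\geq1),
\]
and extend $B_q$ multiplicatively. Then $\sum_{k\geq0}B_{\ell^k}=1/(\mu_\ell G_\ell)$. By Lemma \ref{local}, $G_\ell$ varies by $O(\ell^{-\lceil k/2\rceil})$ on each class modulo $\ell^{k-1}$, and therefore so does $1/G_\ell$. Hence $\|B_{\ell^k}\|_\infty\ll\ell^{-\lceil k/2\rceil}$.

Let $F_q$ stand for either $A_q$ or $B_q$. Comparison with Euler products gives
\begin{equation}\label{sums}
\sum_{q\leq Z}\|F_q\|_\infty\leq\prod_{\ell\leq Z}\big(1+O(1/\ell)\big)\ll Z^\epsilon,\qquad\sum_{q\geq1}q^{1/2-\epsilon}\|F_q\|_\infty^2\ll1.
\end{equation}
The Fourier expansion of $F_q$ on $\widehat\ZZ^2$ involves only characters of order exactly $q$, so the $F_q$ are mutually orthogonal. It follows that the series
\[
\fS_\infty=\sum_qA_q,\qquad W_\infty=\mu\sum_qB_q
\]
converge in $L^2(\widehat\ZZ^2)$, that they have norm $O(1)$, and that their tails over $q>Z$ have norm $O(Z^{-1/4+\epsilon})$. If both sums are restricted to those $q$ with no prime factor above $y$, their product is the constant $\prod_{\ell>y}\mu_\ell$. Letting $y\to\infty$ shows that $\fS_\infty W_\infty=1$ almost everywhere.

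Now take $W=\mu\sum_{q\leq Z}B_q$. The Cauchy--Schwarz inequality gives $\EE|1-\fS W|\ll Z^{-1/4+\epsilon}$. Both $\fS$ and $W$ are $O(Z^\epsilon)$ by \eqref{sums}, so $\EE(1-\fS W)^2\ll Z^{-1/4+\epsilon}$ as well. Finally, $(1-\fS W)^2$ is a sum of functions of period at most $Z^4$ whose supremum norms add up to $O(Z^\epsilon)$. By \eqref{periodic}, replacing $\EE$ with $\langle\,\cdot\,\rangle$ costs only $O(Z^{4+\epsilon}/X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{majorthm}]
We may assume that $\epsilon$ is small. By Lemma \ref{mollifier}, we have $|\fS W|\geq1/2$, and hence $|\fS|\geq2R^{-\epsilon}$, outside a proportion $O(Z^{-1/4+\epsilon})$ of $\fB$. By Lemma \ref{approx}, we have $|\cM-\fS|\leq R^{-\epsilon}$ outside a proportion $O(R^{3\epsilon}Z^{-2})$.
\end{proof}

\section{Minor arcs}\label{minor}

We now prove Theorem \ref{minorthm}. The quantity $\langle\cE^2\rangle$ is the average, over $(p,j)$ and $(p',j')$, of
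\[
\mathcal I=\big\langle\nu_{p,j}\,\nu_{p',j'}\,w_{\sigma-j}^\flat(n_j/p)\,w_{\sigma-j'}^\flat(n_{j'}/p')\big\rangle.
\]
By \eqref{pointwise}, \eqref{periodic} and Lemma \ref{nulemma}, the terms with $p=p'$ or $j=j'$ contribute
\[
\ll R^\epsilon\Big(\frac J{H\,\#\cP}+\frac1H+\frac1{\#\cP}\Big)\ll\frac{R^\epsilon}H
\]
to this average. The theorem therefore follows from the next lemma.

\begin{lem}
If $p\neq p'$ and $j\neq j'$, then $\mathcal I\ll R^\epsilon/Z$.
\end{lem}

\begin{proof}
Put $h=j-j'$ and $m=p'|h|$. Then $h$ is prime to $pp'$, and $m\leq J^2$. Partition $\fB$ according to the value of $n_{j'}$ and the class of $u$ modulo $pp'$. Each part consists of consecutive points of a progression in $\ZZ^2$ with step $pp'(1,j')$. The functions $\nu_{p,j}$ and $\nu_{p',j'}$ are constant on each part, and we keep only the parts where both are nonzero.

There are $O(JX)$ such parts. Indeed, $n_{j'}/p'$ takes at most $X/4$ values. Since $n_j-n_{j'}=h(u-j-j')$, the condition $p\mid n_j$ then determines $u$ modulo $p$. There are at most $2J$ choices for $u$ modulo $p'$.

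On each part the factor $w_{\sigma-j'}^\flat(n_{j'}/p')$ is constant and is $O(R^\epsilon)$. Meanwhile $c=n_j/p$ runs through consecutive members of a class $c_0$ modulo $m$ in $[1,R]$, so we may apply Lemma \ref{progression}. For $q\mid m$ we have $|C_q(c_0)|\leq(q,c)\leq(q,n_j)$ at every point of the part. Using $\nu_{p,j}\nu_{p',j'}\ll J^2$ in the error term, we get
\begin{equation}\label{Ibound}
\mathcal I\ll R^\epsilon\sum_{\substack{q\mid m\\q>Z}}\frac1q\big\langle\nu_{p,j}\,\nu_{p',j'}\,(q,n_j)\big\rangle+\frac{JX\cdot J^2\cdot J^2R^{11/12+\epsilon}}{X^2}.
\end{equation}
By \eqref{parameters} and \eqref{Xrange}, the last term is $O(R^{-7/600+\epsilon})$, which is $O(1/Z)$.

For $q\mid m$ we have $(q,n_j)\leq(h,n_j)(p',n_j)$. The three functions
\[
(h,n_j),\qquad\nu_{p,j},\qquad\nu_{p',j'}\cdot(p',n_j)
\]
have the pairwise coprime periods $|h|$, $p$ and $p'$, whose product is less than $X$. The mean of the first is at most the number of divisors of $h$. The mean of the second is $1$. The mean of the third is at most $8$, by Lemma \ref{nulemma} and \eqref{uniform}. So \eqref{periodic} shows that each average in \eqref{Ibound} is $O(R^\epsilon)$. There are $O(R^\epsilon)$ values of $q$, and each exceeds $Z$.
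\end{proof}

This completes the proof of Theorem \ref{minorthm}, and with it the proofs of Theorem \ref{mainthm} and Corollary \ref{lengths}.

\section{An obstruction in higher degree}\label{higher}

In this section implied constants may depend on $n$ and $g$. Put $k=18g-18$. We use two known facts.

\begin{enumerate}
\item If $2\leq h\leq g$, every $\lambda\in\cD_h$ is the spectral radius of a nonnegative integer matrix of size at most $18h-18$, the transition matrix of an invariant train track \cite{BH95}. Adding zero rows and columns, we may take the size to be $k$.
\item (Dmitriev--Dynkin \cite{DD46}; see also \cite{KS78}.) Every eigenvalue $\lambda'$ of a nonnegative $k\times k$ matrix with spectral radius $\lambda$ satisfies
\begin{equation}\label{wedge}
\Re\lambda'+|\Im\lambda'|\tan(\pi/k)\leq\lambda.
\end{equation}
\end{enumerate}
Hence \eqref{wedge} holds for every conjugate $\lambda'$ of every $\lambda\in\cD_1\cup\dots\cup\cD_g$, the case of $\cD_1$ being trivial.

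\begin{proof}[Proof of Theorem \ref{obstruction}]
Choose $r$ with $\cos(\pi/k)<r<1$ and put $\zeta=re^{i\pi/k}$. Then
\[
\Re\zeta+\Im\zeta\tan(\pi/k)=r/\cos(\pi/k)>1.
\]
Take a monic real polynomial of degree $n$ with simple roots, namely $\frac12,\frac12\zeta,\frac12\bar\zeta$ and $n-3$ points of $(0,\frac12)$. There are a $\delta>0$ and an open box $U$ around its coefficient vector with the following property. Every $F\in U$ has a real root $\omega_1\in(\frac14,\frac34)$, its other roots have modulus at most $(1-\delta)\omega_1$, and one of them, $\omega_2$, satisfies
\[
\Re\omega_2+|\Im\omega_2|\tan(\pi/k)\geq(1+\delta)\omega_1.
\]

Consider the integer polynomials $f(y)=R^nF(y/R)$ with $F\in U$ and $f\equiv(y-2)^n+2\pmod4$. The coefficient of $y^{n-i}$ ranges over an interval of length $\asymp R^i$, so there are $\gg R^{n(n+1)/2}$ such $f$. The palindromic polynomial $P(x)=x^nf(x+x^{-1})$ is congruent to $(x-1)^{2n}+2x^n$ modulo $4$. Thus $P(x+1)$ is Eisenstein at $2$, and $P$ is irreducible.

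Each root $y$ of $f$ gives two roots of $P$, of the form $y+O(1)$ and $O(1)$. So for large $R$, the polynomial $P$ has a real root $\lambda=R\omega_1+O(1)$ of maximal modulus, and $\lambda\in\cB_n(R)$. Its conjugate $\lambda'=R\omega_2+O(1)$ violates \eqref{wedge}. Since $P$ is irreducible, distinct $f$ give distinct $\lambda$. We have found $\gg R^{n(n+1)/2}$ elements of $\cB_n(R)$ outside $\cD_1\cup\dots\cup\cD_g$.

On the other hand, a monic palindromic polynomial of degree $2n$ is determined by its coefficients of $x^{2n-i}$ for $1\leq i\leq n$. These are $O(R^i)$ when all its roots have modulus at most $R$. Hence $\#\cB_n(R)\ll R^{n(n+1)/2}$, and the theorem follows.
\end{proof}

\section{Examples}\label{examples}

Consider the polynomials $f(y)=(y-m)^2-3$. For $m=8$, Proposition \ref{couple} applies with $\tau_1=\tau_2=8$, $c_1=z=1$ and $c_2=3$. It produces the map
\[
T_{a_0}\,T_{b_1}^{-1}T_{a_1}^5\,T_{b_2}^{-3}T_{a_2},
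\]
whose stretch factor is the largest root of $x^4-16x^3+63x^2-16x+1$.

When $m$ is a positive multiple of $6$, neither of our families applies. The only negative values of $f$ at integers are $f(m)=-3$ and $f(m\pm1)=-2$. But $x^2-mx+1$ has no root modulo $3$, and $x^2-(m\pm1)x+1$ has no root modulo $2$. So the arithmetic condition in Proposition \ref{couple} fails infinitely often. We do not know whether these polynomials are realized by other maps. Our families also contain no Salem numbers, as the theorem of Shin--Strenner \cite{SS15} requires; the quartic Salem numbers up to $R$ are only $O(R^2)$ in number.

\section{Notations}\label{notations}

\begin{center}
\begin{tabular}{ll}
$H,J,Z$ & small powers of $R$, fixed in \eqref{parameters}\\
$\cP$ & the primes in $(J,2J]$\\
$\sigma,X$ & a regular integer, and a scale satisfying \eqref{Xrange}\\
$\fB$, $\langle\,\cdot\,\rangle$ & the box of pairs $(u,v)$, and the average over it\\
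$\EE$ & the integral over $\widehat\ZZ^2$\\
$n_j$ & $ju-j^2-v$\\
$\chi_\tau$, $C_q$ & the Kronecker symbol of $\tau^2-4$, and the Ramanujan sum\\
$w_\tau,w_\tau^\sharp,w_\tau^\flat$ & the weight for the second handle, and its two parts\\
$\nu_{p,j}$ & the weight for the first handle\\
$\cR,\cM,\cE$ & the representation function, and its major and minor arc terms\\
$\fS,G_\ell,W$ & the truncated singular series, the local factors, and the mollifier
\end{tabular}
\end{center}

\end{document}
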